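# No Finite-Letter Formula for the Capacity of Indecomposable Finite-State Channels or the Rate-Distortion Function of Markov Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *finite-letter formula* expresses an information-theoretic limit through finitely many optimizations of entropies over finite alphabets. We construct a channel, whose state is its previous input and whose transition probabilities are all $0$ or $1/4$, such that no finite-letter formula gives its capacity. In fact, for some $c>0$, no algorithm computes $k$ digits of this capacity in time $2^{c\sqrt k}$. The same holds for the rate-distortion function of a finite Markov chain. We also show that testing the value of the capacity is undecidable, even for strictly positive channels. All results are unconditional.

## 1 Introduction

Hidden Markov models (HMMs) came into information theory through two related problems. Blackwell [1] studied the entropy rate of a function of a Markov chain. Blackwell, Breiman and Thomasian [2] proved the coding theorem for indecomposable finite-state channels, those whose initial state is eventually forgotten. The capacity of such a channel is

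$$C=\lim_{N\to\infty}\frac1N\max I(X_1^N;Y_1^N).\tag{1}$$

A Markov input makes the output an HMM, so (1) leads to the optimization of hidden Markov entropy rates.

For a memoryless channel the limit can be dropped. Whether limits of this kind can be replaced by finite expressions in general is the problem of single-letterization [3]. It arises in the same way for the rate-distortion function of a Markov source, which even in the binary symmetric case is known exactly only on part of its range [4, 5].

In the absence of formulas, research has concentrated on approximation. The block estimates of the entropy rate converge exponentially under positivity assumptions, by Birch [6], and under the weaker path-mergeability condition, by Travers [7]. The latter paper also records the general belief that no closed form exists. For capacity, Markov inputs of increasing order are asymptotically optimal on intersymbol interference channels [8]. There are also iterative algorithms [9, 10], computable upper bounds [11], and high-noise expansions [12].

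The closest negative results concern channels that need not forget their state. Elkouss and Pérez-García [13] showed that capacity cannot be approximated algorithmically in that generality, and Agarwal [14] deduced that a certain type of finite-letter formula cannot hold for all such channels. Boche, Schaefer and Poor [15] obtained related conclusions from noncomputability of capacity as a function of the channel. These arguments cannot reach indecomposable channels, where (1) converges at a known rate and $C$ is computable. To our knowledge the question has remained open for this classical class.

Here we answer it in the simplest case beyond the memoryless one: *there is a rational channel that remembers only its previous input and whose capacity is not given by any finite-letter formula.* Since the channel is fixed, this also excludes formulas tailored to it. The proof shows that the digits of its capacity take superpolynomial time to compute, whereas those of a finite-letter formula never do. We prove the same for the rate-distortion function of a Markov source.

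Section 2 gives the definitions and the bound on the complexity of formulas. Section 3 treats channels and Section 4 treats sources. Section 5 considers the problem in which the channel is part of the input. Storing a computation in the digits of a constant attached to one fixed system is an idea from Hamiltonian complexity [16, 17]. We also use the interactive proofs of Fortnow and Lund [18], Wilkie's theorems on the real exponential field [19], and the familiar reduction of flows to matchings. The new step is to make channel noise enforce the flow equations of an exponentially large game.

## 2 Definitions and Notation

Logarithms are to base 2, $D(\cdot\|\cdot)$ is relative entropy, and $[w]$ is the point mass at $w$. We use Pinsker's inequality in the form $D(P\|Q)\ge\frac12\|P-Q\|_1^2$.

### 2.1 Capacity and Rate-Distortion

**Definition 1.** A *channel with memory one* has finite alphabets $\mathcal X,\mathcal Y$ and transition probabilities $W(y\mid x',x)$. Given the inputs $x_0,x_1,\dots$, the outputs $Y_1,Y_2,\dots$ are independent and $Y_t$ has law $W(\cdot\mid x_{t-1},x_t)$.

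This is a finite-state channel that forgets its initial state $x_0$ in one step. The limit (1) does not depend on $x_0$ and is the operational capacity [20, Sections 4.6 and 5.9].

**Definition 2.** Let $(Z_t)$ be a stationary ergodic source on a finite alphabet. Fix a finite reproduction alphabet and a nonnegative distortion $\operatorname{dist}(z,\hat z)$ such that every $z$ has a reproduction of distortion zero. The *rate-distortion function* is

$$R(d)=\lim_{N\to\infty}\frac1N\min\Big\{I(Z_1^N;\hat Z_1^N):\ \mathbb E\sum_{t=1}^N\operatorname{dist}(Z_t,\hat Z_t)\le Nd\Big\}.$$

### 2.2 Finite-Letter Formulas and Hard Numbers

**Definition 3.** A real number *has a finite-letter formula* if it is definable without parameters in the structure $(\mathbb R,+,\cdot,<,\exp)$.

Entropies of finite distributions are definable in this structure. So are suprema and infima over definable sets, stationary distributions, and Perron eigenvalues. Thus the definition covers every expression built from rational data by finitely many such operations, with any alternation of maxima and minima. The number of letters, the number of auxiliary variables, and their cardinalities may depend on the channel in any way, provided they are finite. Optimizations over auxiliary alphabets of unbounded size are not covered.

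**Definition 4.** A real number is *computable in time $T(k)$* if a deterministic Turing machine, given $k$, produces a rational within $2^{-k}$ of it in $O(T(k))$ steps. It is *hard* if, for some $c>0$, it is not computable in time $2^{c\sqrt k}$.

**Lemma 1.** *A number with a finite-letter formula is computable in polynomial time. In particular, it is not hard.*

*Proof.* Let $\alpha$ be such a number, and write $\mathcal R_r=\mathbb Z[x_1,\dots,x_r,e^{x_1},\dots,e^{x_r}]$. We use two results of Wilkie [19].

First, the real exponential field is model complete. Hence $\{\alpha\}$ is the projection onto the first coordinate of the real zero set of some $f\in\mathcal R_r$.

Second, a nonempty zero set of this form contains a point $a$ at which some $F=(f_1,\dots,f_r)\in\mathcal R_r^r$ vanishes with invertible Jacobian [19, Theorem 5.1].

Choose a rational matrix $M$ close to the inverse of that Jacobian. Then $x\mapsto x-MF(x)$ is a contraction near $a$. Starting from a fixed rational point near $a$, $O(k)$ iterations at $O(k)$ bits of precision give $a_1=\alpha$ to within $2^{-k}$. ∎

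### 2.3 Word Games

**Definition 5.** A *word game* consists of a finite alphabet $\Sigma$, sets of *start words* and *winning words*, and a set of *moves*. A move $(u,i,b,b')$ is available at the word $u$. It replaces the $i$th letter of $u$ by $b$ or $b'$, each with probability $1/2$. We call the two outcomes $u',u''$; they may coincide. We require the following.

1. The start words, the winning words, and the moves form regular languages. Here a move is written as $u$ with the pair $(b,b')$ attached to its $i$th letter.
2. There is at most one start word $s_n$ of each length $n\ge1$. It has an available move and is not an outcome of any move.
3. No move is available at a winning word.

A player chooses moves one after another, seeing all earlier outcomes. Let $v(u)$ be the supremum, over strategies, of the probability of reaching a winning word from $u$. For every move,

$$v(u)\ge\tfrac12\big(v(u')+v(u'')\big).\tag{2}$$

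**Definition 6.** A length $n$ is *good* if it has no start word, or if some strategy wins from $s_n$ with probability one and never visits a word twice. It is *bad* if $v(s_n)\le1/2$.

### 2.4 An Illustrative Example

Consider the memoryless channel whose inputs are the edges of a path with $r$ vertices, and whose output is a random endpoint of the chosen edge. Its capacity is $\max H(Y)-1$.

If $r$ is even, a perfect matching makes $Y$ uniform. If $r$ is odd, $Y$ cannot be uniform: the two color classes have different sizes, while every input gives them equal mass. So the capacity detects a global feature of the path.

Now let the vertices be words of length $n$, with adjacent vertices differing in one letter. The path can be exponentially long, although the noise acts at only one position. Our construction replaces the path by the graph of a word game.

## 3 Results for Channels

**Theorem 1.** *There is a channel with memory one, all of whose transition probabilities are $0$ or $1/4$, whose capacity is hard. In particular, its capacity has no finite-letter formula.*

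The proof has four steps.

1. We build a word game whose bad lengths are difficult to identify.
2. We associate with the game a family of distributions on words. Their mixtures include the uniform distribution at good lengths and avoid it at bad lengths.
3. We show that the bad lengths can be recovered from a power series in the resulting gaps.
4. We construct a channel whose capacity determines the value of that series.

### 3.1 A Game with Unpredictable Bad Lengths

A *verifier* is a one-tape machine run on $n\ge2$ cells, initially blank except for end markers, with its head at the left end. At each step a player picks one of the instructions allowed by the control state and the scanned symbol. An instruction either rewrites that symbol or moves the head one cell. It then enters one of two listed states according to a fair coin.

We require that the verifier halts whatever the choices and coins. We also require that it leaves its initial state at the first step and never returns to it.

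**Lemma 2.** *From a verifier one can construct, in polynomial time, a word game and nondeterministic automata for its three languages, with the following properties. If the player can make the verifier accept with probability one on $n$ cells, then $n$ is good. If the player cannot make it accept with probability above $1/2$, then $n$ is bad.*

*Proof.* Identify the control states with $\mathbb Z_r$, the initial state being $0$. A letter of $\Sigma$ consists of a side in $\{L,R\}$, a tape symbol, and a residue in $\mathbb Z_r$.

A word whose sides form a string in $L^*R^+$ represents a configuration. The head is on the first $R$, and the control state is the sum of all residues. The start word has the initial tape, all sides $R$, and all residues $0$. The winning words are those representing accepting configurations.

Every instruction can be performed by changing one letter:

- To write, change the tape symbol of the scanned letter.
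- To move right, change the side of the scanned letter to $L$.
- To move left, change the side of the preceding letter to $R$.

In each case, adjust the residue of the changed letter to produce the new control state. The two outcomes of the coin give $b$ and $b'$. An automaton can check these rules by keeping a running sum of residues.

Plays from $s_n$ correspond to runs of the verifier, with the same probabilities. No play repeats a word, since a repeated configuration would allow an infinite run. ∎

The next lemma is a case of a theorem of Fortnow and Lund [18]. We include the sum-check proof [21], in the layer-by-layer form of [22].

**Lemma 3.** *Let a language be decidable in time $2^{O(m)}$ on inputs of length $m$. There is an always-halting procedure, with player choices and fair coins, that uses space $O(m^2)$ and has the following property. On a member of the language, some strategy is accepted with probability one. On a nonmember, every strategy is accepted with probability at most $1/2$.*

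*Proof.* Write the computation as a circuit with layers $0,\dots,2^\ell$, where $\ell=O(m)$. Each layer has gates indexed by $\{0,1\}^\ell$. Layer $0$ holds constants, and every later gate is the NAND of two gates in the preceding layer. The usual tableau construction makes the constants and the wiring computable in space $O(m)$.

Let $\mathbb F$ be the smallest field of characteristic two with at least $10\ell2^\ell$ elements. Let $V_t$ be the multilinear polynomial over $\mathbb F$ that interpolates layer $t$. Let $A_t(u,x,y)$ be the multilinear interpolation of the indicator that gate $u$ of layer $t$ reads gates $x$ and $y$. Then

$$V_t(u)=\sum_{x,y\in\{0,1\}^\ell}A_t(u,x,y)\big(1-V_{t-1}(x)V_{t-1}(y)\big),$$

because both sides are multilinear in $u$ and agree on the cube.

The procedure maintains a claim about one value $V_t(u)$. The first claim is that the output gate equals $1$. It passes to layer $t-1$ as follows.

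1. It removes the $2\ell$ summation variables in turn. For each, the player supplies a polynomial of degree at most two, claimed to be the partial sum as a function of that variable. The procedure checks that its values at $0$ and $1$ add up to the current claim. It then substitutes a random field element to obtain the next claim.
2. This leaves a claim about the summand at a point $(x,y)$. The player supplies a polynomial of degree at most $\ell$, claimed to be $\lambda\mapsto V_{t-1}(x+\lambda(y-x))$. The procedure evaluates $A_t(u,x,y)$ by direct summation and checks consistency with the current claim. A random $\lambda$ gives the claim about $V_{t-1}$.

At layer $0$ the claim is checked by direct summation. Only $O(\ell)$ field elements, each of $O(\ell)$ bits, are stored at any time.

Truthful answers pass every check. If the current claim is false, a polynomial that passes the check differs from the true one. The next claim is then false unless the random element is a root of their difference. So a false initial claim is accepted with probability at most $5\ell2^\ell/|\mathbb F|\le1/2$. ∎

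Put

$$m_j=2^{4^j},\qquad n_j=m_j^2\qquad(j\ge1).$$

Enumerate the Turing machines as $M_1,M_2,\dots$, listing each infinitely often. Let $\beta_j=0$ if $M_j$ outputs $1$ on input $1^{m_j}$ within $2^{m_j}$ steps, and let $\beta_j=1$ otherwise. Simulation computes $\beta_j$ in time $2^{O(m_j)}$. By construction,

$$\text{no machine computes }\beta_j\text{ from }1^{m_j}\text{ within }2^{m_j}\text{ steps for all large }j.\tag{3}$$

**Lemma 4.** *There is a word game in which $n_j$ is bad whenever $\beta_j=0$, and every other length is good.*

*Proof.* The verifier measures its tape and accepts unless the length is some $n_j$. In that case it runs the procedure of Lemma 3 for the assertion $\beta_j=1$. This needs $O(n_j)$ space, and a larger tape alphabet absorbs the constant. Apply Lemma 2. ∎

### 3.2 Tiles

Fix any word game, and put

$$\Gamma=(\Sigma\times\{0,1\})\cup\{\bot\},\qquad g=|\Gamma|.$$

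A nonempty word in $\Gamma^n$ without $\bot$ is a pair $(u,\varepsilon)$, with $u\in\Sigma^n$ and $\varepsilon\in\{0,1\}^n$. We call $\varepsilon$ even or odd according to its sum. We write $\varepsilon^i$ for $\varepsilon$ with its $i$th bit flipped.

The *tiles* are the following probability distributions on words.

- **(T1)** $[w]$, if $w$ is empty or contains $\bot$.
- **(T2)** $\frac12[u,\varepsilon]+\frac12[u,\varepsilon^1]$, if $u$ is not a start word.
- **(T3)** $\frac12[u,\varepsilon]+\frac14[u',\varepsilon^i]+\frac14[u'',\varepsilon^i]$, for each move $(u,i,b,b')$ and each even $\varepsilon$.
- **(T4)** $[u,\varepsilon]$, if $u$ is winning, or if $u$ is a start word and $\varepsilon$ is odd.

In each tile at most one letter is random. So a tile is a product measure $\nu_1\otimes\dots\otimes\nu_n$ whose factors take values in $\frac14\mathbb Z$. There are finitely many such factors. By condition 1 of Definition 5, *the strings $\nu_1\cdots\nu_n$ that describe tiles form a regular language.*

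Let $\mathcal P_n$ be the convex hull of the tiles of length $n$, and let $U_n$ be uniform on $\Gamma^n$. Every word has probability at least $1/2$ under some tile. For a start word with even $\varepsilon$, this follows from (T3). Mixing these tiles shows that

$$\text{for every distribution }P\text{ on }\Gamma^n\text{ there is }Q\in\mathcal P_n\text{ with }Q\ge P/2.\tag{4}$$

**Lemma 5.** *If $n$ is good, then $U_n\in\mathcal P_n$. If $n$ is bad, there is a function $\phi:\Gamma^n\to[-1,1]$ such that*

$$\mathbb E_Q\phi\le0\quad\text{for all }Q\in\mathcal P_n,\qquad \mathbb E_{U_n}\phi\ge\tfrac12g^{-n}.$$

*Proof.* Suppose $n$ is good, and fix a strategy as in Definition 6. Let $f(u)$ be the probability of visiting $u$, and $f(\mu)$ the probability of using the move $\mu$. If there is no start word, take $f=0$.

Since no word is visited twice and the strategy wins almost surely,

$$\sum_{\mu\text{ available at }u}f(\mu)=f(u)\quad\text{if }u\text{ is not winning},$$

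$$\sum_\mu f(\mu)\,\mathbb P(\mu\text{ has outcome }u)=f(u)\quad\text{if }u\ne s_n.$$

Assign weights to the tiles as follows.

- Each tile (T1) has weight $1$.
- For nonwinning $u\ne s_n$, each pair $\{\varepsilon,\varepsilon^1\}$ in (T2) has weight $2(1-f(u))$. For winning $u$ it has weight $0$.
- Each pair $(\mu,\varepsilon)$ in (T3) has weight $2f(\mu)$.
- In (T4), the weight is $1-f(u)$ if $u$ is winning and $\varepsilon$ is odd, and $1$ otherwise.

If $u$ is neither winning nor a start word, then $(u,\varepsilon)$ receives $1-f(u)$ from (T2) and $f(u)$ from (T3). This uses the first identity for even $\varepsilon$ and the second for odd $\varepsilon$.

If $u$ is winning and $\varepsilon$ is odd, it receives $f(u)$ from (T3) and $1-f(u)$ from (T4). If $u=s_n$ and $\varepsilon$ is even, it receives $f(s_n)=1$ from (T3). Every remaining word receives $1$ from its point mass.

The weighted sum is therefore counting measure on $\Gamma^n$, so $U_n\in\mathcal P_n$.

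Now suppose $n$ is bad. Let $\phi$ vanish on words containing $\bot$, and set

$$\phi(u,\varepsilon)=\begin{cases}1-v(u),&\varepsilon\text{ even},\\ v(u)-1,&\varepsilon\text{ odd and }u\ne s_n,\\ 0,&\varepsilon\text{ odd and }u=s_n.\end{cases}$$

Its mean is zero under (T1), (T2) and (T4). Outcomes of moves are not start words, so its mean under (T3) is

$$\tfrac14\big(v(u')+v(u'')\big)-\tfrac12v(u),$$

which is nonpositive by (2). Under $U_n$, everything cancels except the contribution of $s_n$. Hence

$$\mathbb E_{U_n}\phi=2^{n-1}\big(1-v(s_n)\big)g^{-n}\ge\tfrac12g^{-n}.\qquad∎$$

Define the gaps

$$D_n=\min_{Q\in\mathcal P_n}D(Q\|U_n),\qquad D_n'=\min_{Q\in\mathcal P_n}D(U_n\|Q).$$

Both vanish at $n=0$ and at good lengths. By Lemma 5 and Pinsker's inequality,

$$\min(D_n,D_n')\ge\tfrac18g^{-2n}\qquad\text{at bad lengths}.\tag{5}$$

Also $D_n'\le1$, by (4).

### 3.3 Recovering the Bad Lengths

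**Lemma 6.** *For a fixed game, $D_n$ and $D_n'$ can be computed to within $2^{-k}$ in time polynomial in $2^n$ and $k$.*

*Proof.* The $2^{O(n)}$ tiles can be listed. Up to explicit constants, each problem minimizes $\sum_w\kappa(Q(w))$ over the simplex of tile weights. Here $\kappa(x)=x\log x$ for $D_n$, and $\kappa(x)=-g^{-n}\log x$ for $D_n'$.

Replace $\kappa$ on $(-\infty,\eta]$ by its tangent line at $\eta$, where $\eta<g^{-n}/4$. This changes either minimum by $O(g^n\eta)$. For $x\log x$, the bound holds term by term. For the logarithm, mix a minimizer with weight $2g^n\eta$ of a distribution $Q_0\in\mathcal P_n$ satisfying $Q_0\ge U_n/2$. All coordinates then become at least $\eta$.

Take $\eta=2^{-K(n+k)}$ with $K$ large. The objective is now a convex function on the whole space, and it can be evaluated to any precision in polynomial time. The ellipsoid method minimizes such a function over a simplex in time polynomial in the dimension, the evaluation time, and the number of digits [23, Theorem 4.3.13]. ∎

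**Lemma 7.** *Let $0<\rho<1$, and let $\Delta_j\in[0,1]$ satisfy the following conditions, for some constant $K$.*

1. *If $\beta_j=1$, then $\Delta_j=0$.*
2. *If $\beta_j=0$, then $\Delta_j\ge2^{-Kn_j}$.*
3. *One algorithm computes $\Delta_j$ to within $2^{-k}$ in time polynomial in $2^{n_j}$ and $k$.*

*Then at least one of $\rho$ and $\sigma=\sum_j\Delta_j\rho^{n_j}$ is hard.*

*Proof.* Choose an integer $K'$ with $2^{-K'}\le2^{-K}\rho$. Consider

$$\sigma-\sum_{i<j}\Delta_i\rho^{n_i}=\Delta_j\rho^{n_j}+\sum_{i>j}\Delta_i\rho^{n_i}.\tag{6}$$

If $\beta_j=0$, this is at least $2^{-K'n_j}$. If $\beta_j=1$, it is at most $\rho^{n_j^4}/(1-\rho)$, because $n_{j+1}=n_j^4$. For large $j$, we can therefore decide $\beta_j$ by computing $\rho$, $\sigma$ and $\Delta_1,\dots,\Delta_{j-1}$ to $2K'n_j$ digits and evaluating the left side of (6).

Since $n_{j-1}=\sqrt{m_j}$, the numbers $\Delta_i$ cost time $2^{O(\sqrt{m_j})}$. If $\rho$ and $\sigma$ were computable in time $2^{c\sqrt k}$, the total time would be

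$$2^{O(c\,m_j)+O(\sqrt{m_j})},$$

where the implied constants do not depend on $c$. For small $c$, this contradicts (3). ∎

### 3.4 The Channel and Its Capacity

Take a finite automaton, with initial state $p_0$, that accepts the strings describing tiles. Write its edges as $e=(p,\nu,p')$, where $\nu$ is a distribution on $\Gamma$.

Introduce a new letter $\#$, and put $\Gamma^+=\Gamma\cup\{\#\}$. Add an edge $(p,[\#],p_0)$ for each accepting state $p$. Let $\mathcal E$ be the resulting edge set.

For an edge label $\nu$ and $\tau\in\mathbb Z_4$, define

$$B(\nu,\tau)=\{(a,\tau+i):a\in\Gamma^+,\ i\in\mathbb Z,\ 0\le i<4\nu(a)\}\subset\Gamma^+\times\mathbb Z_4.$$

This set always has four elements. The first coordinate of a uniformly chosen element has law $\nu$.

The channel $W$ has alphabets

$$\mathcal X=\mathcal E\times\mathbb Z_4,\qquad\mathcal Y=\Gamma^+\times\mathbb Z_4.$$

Suppose the current input is $(e,\tau)$, and $e$ has label $\nu$. If $e$ starts at the state where the previous input edge ended, the output is uniform on $B(\nu,\tau)$. Otherwise it is uniform on $B([\bot],\tau)$.

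This channel has memory one, and its transition probabilities are $0$ or $1/4$. Write $Y_t=(A_t,T_t)$. The channel has three properties.

**(P1)** The set $J=\{t:A_t=\#\}$ is determined by the input.

**(P2)** For any fixed input, the word of length $n$ between consecutive times in $J$ has law in $\mathcal P_n$.

Indeed, if all the edges match, they follow an accepting path and the law is a tile. If not, the word surely contains $\bot$, and its law is a mixture of tiles (T1).

**(P3)** When the edge in $x_0$ ends at $p_0$, the transmitter can produce any sequence of tiles, each followed by $\#$. The resulting words are independent given the input.

**Lemma 8.** *The capacity of $W$ is $-\log z$, where $z$ is the unique solution in $(0,1/g)$ of*

$$\sum_{n\ge0}g^n2^{-D_n}z^{n+1}=1.\tag{7}$$

*Proof.* Put $a_n=g^n2^{-D_n}=\max_{Q\in\mathcal P_n}2^{H(Q)}$. The tiles (T1) give

$$g^n-(g-1)^n\le a_n\le g^n.$$

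So the left side of (7) increases continuously from $0$ to $\infty$ on $[0,1/g)$, and $z$ exists.

The numbers $a_nz^{n+1}$ form a probability distribution for the step size $n+1$ of a renewal process. It has finite mean, and it is aperiodic because $a_0=1$. Let $u_N$ be the probability of a renewal at time $N$. By the renewal theorem, $u_N$ has a positive limit.

Given the input, each output has exactly two bits of entropy, and the outputs are independent. Hence

$$I(X_1^N;Y_1^N)=H(A_1^N,T_1^N)-2N\le H(A_1^N).$$

Equality holds when the inputs $\tau_t$ are uniform and independent of one another and of the edges. It therefore suffices to maximize $H(A_1^N)$.

For the upper bound, restrict $J$ to $\{1,\dots,N\}$. Concavity of the logarithm gives

$$2^{H(A_1^N)}\le\sum_F2^{H(A_1^N\mid J=F)},$$

where the sum is over the possible values of $J$. By (P1), conditioning on $J=F$ only changes the input distribution. By (P2) and subadditivity, the term for $F$ is at most the product of:

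- a factor $a_n$ for each word of length $n$ between consecutive markers;
- a factor $g^r$ for each of the two end segments, where $r$ is its length.

Multiply by $z^N$. For fixed end segments, the sum over the interior markers is a renewal probability, and so is at most one. The empty set $F$ contributes at most $(gz)^N$. Thus

$$z^N2^{H(A_1^N)}\le1+(1-gz)^{-2}.$$

For the lower bound, use (P3). Choose a sequence of word lengths that, with their markers, fill $\{1,\dots,N\}$ exactly. Give each such sequence probability proportional to the product of the corresponding $a_n$. Fill the words independently with mixtures of tiles of maximal entropy. Then

$$2^{H(A_1^N)}=u_Nz^{-N}.$$

The maximal entropy is therefore $-N\log z+O(1)$. ∎

*Proof of Theorem 1.* Use the game of Lemma 4. Put

$$\rho=g2^{-C}=gz,\qquad\Delta_j=1-2^{-D_{n_j}}.$$

The conditions of Lemma 7 follow from (5) and Lemmas 5 and 6. Since $D_n=0$ at every length other than the $n_j$, equation (7) becomes

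$$\sum_j\Delta_j\rho^{n_j}=\frac1{1-\rho}-\frac g\rho.$$

Both $\rho$ and this sum can be computed to $k$ digits, in polynomial time, from $k+O(1)$ digits of $C$. By Lemma 7, $C$ is hard. The last assertion follows from Lemma 1. ∎

**Remarks.**

1. The upper bound in Lemma 8 allows all inputs, while the lower bound uses only matching edges. On those inputs $W$ is memoryless. So the same hard number is the capacity of a memoryless channel under an input constraint of finite type.
2. Drive $W$ by a first-order Markov chain with positive transition probabilities. From any state, an input edge labeled $[\bot]$ can produce the output $(\bot,0)$. The resulting HMM is therefore path-mergeable, and its block entropy estimates converge exponentially by [7]. Exponential convergence for each such input is thus compatible with a hard capacity.
3. Theorem 1 excludes any expression that can be evaluated in polynomial time. An example beyond Definition 3 is a geometrically convergent series whose terms are uniformly computable in polynomial time.

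## 4 Relation to Markov Sources

In source coding, the tiles will serve as reproduction words. A single-letter distortion cannot directly require neighboring reproduction letters to match. We impose that requirement through the memory of the source.

**Theorem 2.** *There is an irreducible, aperiodic, finite Markov chain with rational transition probabilities, and a $\{0,1\}$-valued single-letter distortion, for which $R(0)$ is hard. In particular, $R(0)$ has no finite-letter formula.*

*Proof.* Use the game of Lemma 4 and the automaton of Section 3.4. Choose a prime $q$ at least as large as the number of automaton states. Identify these states with distinct slopes of lines in $\mathbb F_q^2$.

Let $A_t$, $T_t$ and $\xi_t$ be independent and uniform on $\Gamma^+$, $\mathbb Z_4$ and $\mathbb F_q^2$, respectively. The source is

$$Z_t=(A_t,T_t,\xi_{t-1},\xi_t).$$

It is an irreducible, aperiodic Markov chain.

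A reproduction letter is a tuple $(e,\tau,\lambda,\lambda')$. Here $e=(p,\nu,p')\in\mathcal E$ and $\tau\in\mathbb Z_4$, while $\lambda$ and $\lambda'$ are affine lines of slopes $p$ and $p'$. The distortion is zero if

$$(A_t,T_t)\in B(\nu,\tau),\qquad\xi_{t-1}\in\lambda,\qquad\xi_t\in\lambda',$$

and is one otherwise. Every source letter has a reproduction of distortion zero. We claim that

$$R(0)=\log\big(q(g+1)\big)+\sum_{n\ge0}\frac{g^n}{(g+1)^{n+2}}D_n'.\tag{8}$$

*Splitting into pieces.* A reproduction of distortion zero determines $J=\{t:A_t=\#\}$. It places no restriction on $T_t$ for $t\in J$.

Given $J$, the remaining source variables split into independent pieces. Between consecutive markers at times $s$ and $s+n+1$, the piece consists of

$$(A_t,T_t)_{s<t\le s+n}\quad\text{and}\quad(\xi_t)_{s\le t\le s+n}.$$

A *description* of this piece consists of its $n$ reproduction letters and the two inward-facing lines of the markers. The first of these lines has slope $p_0$, and the second has an accepting slope. Descriptions of different pieces can be chosen separately.

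Let $r_n$ be the least mutual information between a piece and a description that covers it with distortion zero. For independent pieces, the total mutual information is at least the sum of their separate mutual informations. Describing them independently gives equality. So the minimum in Definition 2, at $d=0$, equals

$$H(J)+\mathbb E\sum_{\text{complete pieces}}r_n+O(1).\tag{9}$$

The error accounts for the two end pieces, whose expected lengths are bounded.

*The cost of one piece.* For random variables $Z,\hat Z$, we have $I(Z;\hat Z)=\min_\pi\mathbb E\,D(P_{\hat Z\mid Z}\|\pi)$. Minimizing first over the conditional law gives

$$r_n=\min_\pi\mathbb E\big[-\log\pi(\text{descriptions covering the piece})\big],$$

where $\pi$ ranges over distributions on descriptions.

Translations of the $T_t$ and $\xi_t$ preserve the law of the piece and permute the descriptions. By convexity, we may take $\pi$ invariant under these translations. The covering probability then depends only on the word $w\in\Gamma^n$ formed by the $A_t$. We may therefore compute it by averaging over all $T_t$ and $\xi_t$.

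Consider a description with labels $\nu_1,\dots,\nu_n$, and let $P=\nu_1\otimes\dots\otimes\nu_n$. Given $w$, it covers a fraction $P(w)$ of the values of the $T_t$.

Each of the $n+1$ variables $\xi_t$ must lie on two specified lines. If these coincide, the fraction covered is $1/q$. Otherwise it is at most $1/q^2$. There are two cases.

- All $n+1$ pairs coincide. Then the edges form an accepting path, so $P$ is a tile. The total fraction covered is $q^{-n-1}P(w)$.
- Some pair differs. Then the fraction is at most $q^{-n-1}P(w)/2$. By (4), this is at most $q^{-n-1}Q(w)$ for some $Q\in\mathcal P_n$ that does not depend on $w$.

Thus, for every invariant $\pi$, there is $Q\in\mathcal P_n$ such that the covering probability is at most $q^{-n-1}Q(w)$ for all $w$. Descriptions of the first kind attain this bound for any prescribed $Q\in\mathcal P_n$. Consequently,

$$r_n=(n+1)\log q+n\log g+D_n'.$$

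*Summing the costs.* The expected number of complete pieces of length $n$ is

$$(N-n-1)_+\frac{g^n}{(g+1)^{n+2}}.$$

In (9), the terms $n\log g$ and $H(J)$ add up to $N\log(g+1)+O(1)$. The terms $(n+1)\log q$ add up to $N\log q+O(1)$. Dividing by $N$ and using $D_n'\le1$ proves (8).

Finally, apply Lemma 7 with the rational number $\rho=g/(g+1)$ and $\Delta_j=D_{n_j}'$. The sum in (8) is hard, and hence so is $R(0)$. ∎

## 5 Testability of the Capacity

We now let the channel vary. Call a channel with memory one *balanced* if all its rows $W(\cdot\mid x',x)$ are permutations of one another. Let $H_0$ be their common entropy. Then

$$C\le C_*:=\log|\mathcal Y|-H_0,$$

with equality if some input produces independent uniform outputs. For memoryless channels, equality can be tested by linear programming.

**Theorem 3.** *For balanced channels with memory one and strictly positive rational transition probabilities:*

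1. *It is undecidable whether $C=C_*$.*
2. *Computing $C$ to within $2^{-k}$, given the channel and $k$ in unary, is EXP-hard.*

*Proof.* Given a word game, construct $W$ as in Section 3.4. Let $W'$ be the channel that, independently at each time, keeps the output of $W$ with probability $1/2$ and otherwise replaces it by a uniform letter. Then $W'$ is balanced and strictly positive. Its description has size polynomial in that of the game and its automata.

Suppose every length is good. Choose word lengths independently with probabilities $g^n/(g+1)^{n+1}$. By Lemma 5 and (P3), we can fill each word uniformly and follow it by $\#$. With independent uniform $\tau_t$, the outputs of $W$ are independent and uniform. So are those of $W'$, and $C(W')=C_*$.

Suppose instead that $n$ is bad, and take $\phi$ from Lemma 5. Define $\Phi$ on $\mathcal Y^{n+2}$ to equal $\phi(w)$ when the first coordinates spell $\#w\#$ with $w\in\Gamma^n$, and zero otherwise.

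By (P1) and (P2), $\Phi$ has nonpositive mean on every output window of $W$, for every input. Its mean under the uniform distribution is at least $\frac12(g+1)^{-n-2}$.

The added noise acts on functions of one letter by $\frac12(I+\Pi)$, where $\Pi$ takes the uniform average. Its inverse $2I-\Pi$ has supremum norm at most three and preserves the uniform average. Apply this inverse to $\Phi$ in each coordinate. The resulting function is bounded by $3^{n+2}$, has nonpositive mean under $W'$, and has the same uniform mean as $\Phi$.

Every output window of $W'$ of length $n+2$ is therefore at $\ell^1$ distance at least $\frac12(3g+3)^{-n-2}$ from uniform. Pinsker's inequality and subadditivity over disjoint windows give

$$C(W')\le C_*-\frac{(3g+3)^{-2n-4}}{8(n+2)}.\tag{10}$$

For (1), given a Turing machine $M$, take a verifier that accepts on $n$ cells exactly when $M$ does not halt within $n$ steps. By Lemma 2 and (10), $C(W')=C_*$ exactly when $M$ never halts.

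For (2), fix an EXP-complete language decidable in time $2^{O(m)}$. Given an input of length $m\ge2$, store it in the finite control of a verifier of polynomial size. The verifier runs the procedure of Lemma 3 on tapes of length $m^2$ and accepts on all other tapes.

For a member of the language, $C(W')=C_*$. For a nonmember, (10) holds with $n=m^2$ and $g$ polynomial in $m$. Thus $O(m^2\log m)$ digits of the capacity decide membership. ∎

**Remarks.** The alphabets in these constructions are large. The results do not settle particular small examples, such as the trapdoor channel or the binary symmetric Markov source. We also do not know whether the single channel of Theorem 1 can be taken strictly positive. Finally, a gap remains between the lower bound $2^{c\sqrt k}$ and the general upper bound $2^{2^{O(k)}}$ obtained by evaluating (1).
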